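# Invariant circle packings: an optimal counterexample and an exact criterion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Definitions

A *triangulation* is the graph $G$, with vertex set $V$, of a simplicial complex homeomorphic to $\mathbb R^2$. We write $|G|$ for this surface built from unit equilateral triangles, with its path metric. Closed discs are denoted $B(z,r)$.

A *circle packing* of $G$ is a family of discs $D_v=B(z_v,r_v)$ with disjoint interiors, tangent exactly for adjacent vertices, whose straight face triangles tile $\mathbb R^2$. If one exists, $G$ is *CP-parabolic*. For $A\subset V$ put $D(A)=\bigcup_{v\in A}D_v$.

A random rooted, possibly marked, graph $(G,o)$ is *unimodular* if it satisfies the mass transport principle (MTP):
$$\mathbb E\sum_v g(G,o,v)=\mathbb E\sum_v g(G,v,o)$$
for all isomorphism-invariant Borel $g\ge0$. A *point-stationary circle packing* of $(G,o)$ is a random packing with $z_o=0$ that has this rooted tangency graph in law and satisfies the MTP for translation-invariant $g$.

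We use two other representations of $G$.

* A *drawing* is the restriction to the graph of a homeomorphism $|G|\to\mathbb R^2$.
* A *cover* is a locally finite family of compact sets $K_v\subset\mathbb R^2$, with base points $x_v\in K_v$, such that adjacent vertices have intersecting sets, and $\{v:x\in K_v\}$ is nonempty and connected in $G$ for every $x\in\mathbb R^2$.

A random packing, drawing or cover is an *invariant* one for $(G,o)$ if its law is translation invariant, its vertices form a simple point process of finite intensity, and its Palm version has rooted graph $(G,o)$ in law. Expectations involving $o$ refer to the Palm version. The *energy* of an invariant drawing is $\mathbb E\sum_{e\ni o}\operatorname{diam}(e)^2$.

### Previous results

Benjamini and Timár [BT] constructed invariant Euclidean or hyperbolic embeddings of one-ended unimodular planar graphs of finite mean degree. Timár and Tóth [TT] extended this to a characterization of invariant embeddability. In the hyperbolic case [BT] obtained invariant circle packings, and asked about the Euclidean case.

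Khezeli [K] gave the best negative answer that I know: **some bounded-degree CP-parabolic unimodular triangulation has no point-stationary circle packing.** His examples rely on a global reflection and have vertices of degree 4 and of degree at least 8. They are also tree-like: boundedly many vertices cut off arbitrarily large finite sets. Ghys [G] had found an analogous obstruction for parabolic Riemann surface laminations.

The positive Euclidean results that I recall concern the macroscopic shape of embeddings. They include work of Ivrii–Marković on packings of random Delaunay triangulations, of Gwynne–Miller–Sheffield on harmonic embeddings, and of Holden–Yu on packings in scale-free environments. I know of no necessary and sufficient geometric condition for an invariant packing. This account is from memory, without access to the literature.

### New results

**Theorem A.** Let $k\ge1$, and let $\omega(R)\to\infty$ arbitrarily slowly. There is an ergodic, unimodular, CP-parabolic triangulation with the following properties.

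1. All degrees lie in $\{5,6,7\}$, and the vertices of degree other than 6 are at mutual distance at least $k$.
2. For a deterministic $R_0$, every ball of radius $R\ge R_0$ in $|G|$ has an $\omega(R)$-bi-Lipschitz embedding in $\mathbb R^2$.
3. It has no point-stationary circle packing, and hence no invariant one.
4. Every invariant drawing of it has infinite energy.

**Theorem B.** A unimodular triangulation, with no assumption on its degrees, has an invariant circle packing if and only if it has an invariant cover with $\mathbb E\operatorname{diam}(K_o)^2<\infty$. An invariant drawing of finite energy is sufficient. For uniformly bounded degrees it is also necessary.

For example, the Poisson–Delaunay triangulation has an invariant circle packing, because the Voronoi cells form such a cover.

**Theorem C.** A unimodular triangulation that almost surely has bounded degrees and is quasi-isometric to $\mathbb R^2$ has an invariant circle packing. The quasi-isometry need not be chosen invariantly.

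**Corollary D (optimality of Theorem A).** A bounded-degree CP-parabolic unimodular triangulation has an invariant circle packing if all degrees are at most 6, or all are at least 6, or property 2 holds with a bounded $\omega$.

**Credit for methods.** Lemma 2 is a length–area argument in the style of He and Schramm. Lemma 3 is a form of the discrete Schwarz lemma of Rodin, Beardon–Stephenson and He. The use of symmetry to control moduli under subdivision follows Cannon–Floyd–Parry. The chaining in Proposition 5 is standard for quasisymmetric maps (Väisälä). Proposition 6 is in the spirit of the Moore–Schmidt theorem that tight cocycles are coboundaries.

## 2. Tools

We use the following published results. The weight of a path under $m:V\to[0,\infty)$ is the sum of $m$ over its vertex set, and $\|m\|$ is the $\ell^2$ norm.

* **(F1)** (Koebe.) Every finite simple planar graph is the tangency graph of discs with disjoint interiors.
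* **(F2)** [S] Any two packings of a CP-parabolic triangulation on the sphere differ by a Möbius map, possibly orientation reversing. So every planar packing of it with locally finite centres is a circle packing in our sense, and is unique up to similarity. As in [AHNR, K], its similarity invariants are measurable functions of the graph.
* **(F3)** [HS] A recurrent triangulation is CP-parabolic. So is one with a vertex $v_0$ and weights of arbitrarily small norm that give every infinite simple path from $v_0$ weight at least 1.
* **(F4)** [BS] A local limit of uniformly rooted finite planar graphs of uniformly bounded degree is unimodular and almost surely recurrent.
* **(F5)** (Mecke; see [LT].) Palm versions are point-stationary. A point-stationary marked process whose Voronoi cell at 0 has finite mean area is the Palm version of a stationary process of finite intensity.
* **(F6)** (Ergodic theorem; see [DV, §12.2].) If $M$ is a stationary random measure on $\mathbb R^2$ of finite intensity, then almost surely $t^{-2}M(t\,\cdot)$ converges vaguely to a finite random multiple of Lebesgue measure. The multiple is positive when $M\neq0$.

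We also use two elementary facts about circle packings.

* **(E1)** The discs meeting a connected set $E\subset\mathbb R^2$ form a connected set of vertices, which is infinite if $E$ is unbounded. Indeed, each interstice is bounded by three mutually tangent discs.
* **(E2)** A face triangle lies in $B(z_v,2r_v)$ if $v$ is one of its vertices of largest radius.

**Lemma 1.** Let $(G,o)$ be unimodular and CP-parabolic.

(a) If it has a point-stationary packing, there is a Borel function $h$ of the unmarked rooted graph such that almost surely $h(G,v)-h(G,u)=\log(r_v/r_u)$ for all $u,v$.

(b) Suppose $(G,o,\hat r)$ is unimodular, $\hat r$ is almost surely the radius function of a circle packing, and $\mathbb E\hat r_o^2<\infty$. Then $(G,o)$ has an invariant packing.

*Proof.* (a) By (F2), $c(u,v)=\log(r_v/r_u)$ depends only on $(G,u,v)$. Let $\Phi(G,o;\cdot)$ be the conditional distribution function of $\log r_o$ given $(G,o)$. Let $g\ge0$ depend only on the doubly rooted graph. Applying the MTP, conditioning, and applying it again gives
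$$\mathbb E\sum_v g(o,v)\mathbf 1_{\{\log r_v\le x\}}=\mathbb E\sum_v g(v,o)\Phi(G,o;x)=\mathbb E\sum_v g(o,v)\Phi(G,v;x).$$
The left side also equals $\mathbb E\sum_v g(o,v)\Phi(G,o;x-c(o,v))$. Hence almost surely $\Phi(G,v;x)=\Phi(G,o;x-c(o,v))$ for all $v$ and all rational $x$, and therefore for all $x$. Take $h=\inf\{x:\Phi\ge1/2\}$.

(b) We follow [K, §2.3]. Place the packing with radii $\hat r$ so that $z_o=0$, and apply a uniform element of $O(2)$. Averaging transport functions over $O(2)$ shows that the result is point-stationary. Let $C_v$ be the Voronoi cells of the centres. By (E2) and the MTP,
$$\mathbb E\operatorname{area}C_o\le \mathbb E\sum_v\operatorname{area}\big(C_o\cap B(z_v,2\hat r_v)\big)=4\pi\,\mathbb E\hat r_o^2<\infty.$$
Apply (F5). ∎

The packing obtained in (b) is in fact invariant under all isometries.

**Lemma 2.** Fix a circle packing. Let $A,A'\subset V$ be connected, with $A$ finite and nonempty and $A'$ infinite. Suppose $\|m\|\le1/60$ and every path from $A$ to $A'$ has weight at least 1. Then
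$$\operatorname{dist}(D(A),D(A'))\ge4\operatorname{diam}D(A).$$

*Proof.* Let $\delta=\operatorname{diam}D(A)$, and let $a\in D(A)$ and $b\in D(A')$ realize the distance $d$. Take a unit vector $\nu$ perpendicular to $b-a$. For $0<t<\delta/2$, let $\Gamma_t$ be the union of the circles of radius $t$ about $a$ and $b$ and the segment $[a+t\nu,b+t\nu]$. This set is connected and meets both $D(A)$ and $D(A')$. By (E1), the discs meeting it have total weight at least 1.

Put $\rho_v=\min(r_v,\delta/4)$. The disc $D_v$ meets $\Gamma_t$ for a set of $t$ of measure at most $6\rho_v$. If it meets some $\Gamma_t$, it contains a disc of radius $\rho_v$ inside $B(a,d+\delta)$. So $\sum\rho_v^2\le(d+\delta)^2$ over these vertices. Integrating in $t$ and using Cauchy–Schwarz,
$$\delta/2\le6\|m\|(d+\delta)\le(d+\delta)/10. \qquad ∎$$

**Lemma 3.** Fix a circle packing, a vertex $v$, and an open disc $U\supset D_v$ of centre $z_v$ and radius $a$. Put
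$$X=\{u:D_u\cap U\ne\emptyset\},\qquad W=\{u:D_u\subset U\}.$$
Suppose $\tau:X\to V$ maps the cycle of neighbours of each $w\in W$ isomorphically onto that of $\tau w$. Suppose also that $D(\tau X)$ lies in the open disc $U'$ of centre $z_{\tau v}$ and radius $b$. Then $r_{\tau v}/b\le r_v/a$.

*Proof.* Apply similarities to the families $(D_u)_{u\in X}$ and $(D'_u)=(D_{\tau u})$ so that $U$ and $U'$ become the unit disc. To a disc $B(z,x)$ attach its inversive distance from the unit circle,
$$s=\frac{1-|z|^2+x^2}{2x}.$$
This is invariant under Möbius automorphisms of the unit disc, provided exteriors of circles get negative radius and half-planes are treated as limits. For $x>0$, we have $s>1$ exactly when $|z|<|1-x|$. Hence $s'_u>1$ on $X$, $s_u>1$ on $W$, and $s_u\le1$ on $X\setminus W$.

Let $\kappa=\min_W s'_u/s_u$ be attained at $w$, and suppose $\kappa<1$. Then $s'_u\ge\kappa s_u$ on all of $X$, so $s'_u/s'_w\ge s_u/s_w$ for every neighbour $u$ of $w$.

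Use automorphisms of the unit disc to centre $D_w$ and $D'_w$ at 0, with radii $t$ and $t'$. Since $s_w=(1+t^2)/(2t)$ decreases in $t$, we have $t'>t$. A neighbour $u$ of signed radius $x$ has its centre at signed distance $t+x$ from 0. Substituting in the formula for $s_u$ gives
$$0<q_u:=1+\frac tx=\frac{1+t^2}{1-t^2}\Big(1+\frac{s_u}{s_w}\Big).$$
Thus $q'_u>q_u$ for every neighbour $u$.

For consecutive neighbours $u_1,u_2$, let $\theta\in(0,2\pi)$ be the angle of the arc of $\partial D_w$ between their tangency points. The law of cosines gives
$$\sin^2(\theta/2)=1/(q_{u_1}q_{u_2}),$$
and likewise for the primed family. The primed discs and their interstices lie in the unit disc, so $\theta'$ is an angle of a Euclidean triangle and $\theta'<\pi$. It follows that $\theta'<\theta$. But both families of angles sum to $2\pi$, a contradiction.

Therefore $s'_v\ge s_v$, which is the claim. ∎

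## 3. The counterexample

### 3.1 Construction

Put $L=10^8$ and $\ell=4L+2$. Let $F$ be the equilateral triangle of side 6, divided into 36 unit triangles. The neighbours of its central vertex form a hexagon disjoint from its boundary.

The *tube* has vertices $(i,j)\in(\mathbb Z/6)\times\{0,\dots,\ell\}$ and faces
$$\{(i,j),(i+1,j),(i,j+1)\},\qquad\{(i+1,j),(i,j+1),(i+1,j+1)\}\qquad(0\le j<\ell).$$
Let $\gamma_j$ be its hexagon at height $j$. The 12 faces between two consecutive hexagons form a *band*.

Form $T$ from $F$ by deleting the central vertex, gluing $\gamma_0$ to the boundary of the hole, and joining $\gamma_\ell$ to one new vertex. In $T$, the vertices of $\gamma_0$ have degree 7, those of $\gamma_\ell$ have degree 5, and all other interior vertices have degree 6.

Call a triangulated disc with three marked boundary vertices (corners) a *tile* if:

* every permutation of the corners extends to an automorphism, necessarily unique;
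* its three sides are induced paths;
* each corner lies in one face, each other boundary vertex in three, and each interior vertex in five, six or seven.

Both $F$ and $T$ are tiles. For the symmetry of $T$, note that $(i,j)\mapsto(i+1,j)$ and $(i,j)\mapsto(-i-j,j)$ are automorphisms of the tube.

For a triangulated surface $M$ and a tile $S$, let $M[S]$ be obtained by replacing every face with a copy of $S$. This is well defined by symmetry, and simplicial because the sides are induced. Each ordered face of $M$ determines an embedding $S\to M[S]$. Old vertices keep their number of faces, and new vertices on interior edges of $M$ have degree 6. Substitution is associative, and $M[S]$ is a tile if $M$ is.

Fix an infinite set $J$ of positive integers. Let $P_n=T$ for $n\in J$, and $P_n=F$ otherwise. Let $S_0$ be a single triangle, and put
$$S_n=P_n[S_{n-1}].$$
Under a probability measure $\mathbb Q$, let $\xi_n$ be independent uniform ordered faces of $P_n$. Embed $S_{n-1}$ in $S_n$ using $\xi_n$. Let $G=\bigcup_nS_n$, and let $o$ be the first corner of $S_0$.

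Almost surely $\xi_n$ is disjoint from $\partial P_n$ for infinitely many $n$. For those $n$, the disc $S_{n-1}$ lies in the interior of $S_n$. Hence $G$ is a triangulation of the plane, with degrees in $\{5,6,7\}$.

The ordered face $S_0$ is uniform in $S_n$, so $o$ is chosen in $S_n$ in proportion to its number of faces. Therefore, under the probability measure $\mathbb P$ proportional to $\deg(o)^{-1}\mathbb Q$, the graph $(G,o)$ is the local limit of the uniformly rooted $S_n$. By (F4) and (F3), it is unimodular and CP-parabolic.

An event invariant under rerooting is a tail event of $(\xi_n)$. Since $\mathbb P$ and $\mathbb Q$ have the same null sets, $\mathbb P$ is ergodic.

### 3.2 Properties 1 and 2

We have $G=G_n[S_n]$, where $G_n$ is constructed in the same way from $\xi_{n+1},\xi_{n+2},\dots$.

If $\min J>n$, then $S_n$ is a flat triangle of side $6^n$. All vertices of degree other than 6 are then vertices of $G_n$, and their mutual distances in $G$ are at least $6^n/2$. So property 1 holds when $\min J$ is large.

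Choose a piecewise linear homeomorphism $|T|\to|F|$ that is the identity on the boundary. It is $\lambda$-bi-Lipschitz for some $\lambda$. Apply it face by face at each level in $J$. This shows that $|G|$ is $\lambda^{j(n)}$-bi-Lipschitz to $|G_n|$ scaled by $6^n$, where $j(n)=|J\cap[1,n]|$.

A ball of radius $1/10$ in $|G_n|$ is isometric to a ball in a cone of angle $5\pi/3$, $2\pi$ or $7\pi/3$. Rescaling the angle embeds it in $\mathbb R^2$ with bi-Lipschitz constant at most 2. Thus every $R$-ball of $|G|$ embeds with constant $2\lambda^{j(n)}$, provided $10\lambda^{j(n)}R\le6^n$.

Choose $J$ so sparse that, for all large $n$,
$$10\lambda^{j(n)}\le3^n\qquad\text{and}\qquad2\lambda^{j(n)}\le\inf_{R\ge2^{n-1}}\omega(R).$$
Taking $n=\lceil\log_2R\rceil$ proves property 2.

### 3.3 Circles shrink along every tube

Fix $n\in J$ and write $S=S_{n-1}$. Then $G\supset S_n=T[S]$ contains the tube with each face replaced by $S$. We keep the names $\gamma_j$ for the subdivided hexagons. The shift $(i,j)\mapsto(i,j+2L+1)$ induces an isomorphism $\tau$ from the first half of the subdivided tube onto the second half.

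**Proposition 4.** In any circle packing of $G$, every vertex $v$ in the band between $\gamma_L$ and $\gamma_{L+1}$ satisfies $r_{\tau v}\le r_v/2$.

*Proof.* **Step 1: a weight on $S$.** Add three mutually adjacent vertices to $S$, each joined to all vertices of one side. Pack this planar graph by (F1). After a Möbius map, the three new discs have radius 1 and all other discs lie in their bounded interstice. The radii $\rho$ of those other discs satisfy $\sum\rho^2\le1$ by area.

Suppose a connected subgraph of $S$ meets all three sides, and the union of its discs has diameter $\eta$. Any point of that union is within $1+\eta$ of the centres of all three unit discs. Hence $\eta\ge2/\sqrt3-1>1/7$. So $\mu=14\rho$ gives every such subgraph weight at least 1, and $\|\mu\|^2\le196$.

**Step 2: folding.** Colour the tube vertex $(i,j)$ by $i-j \bmod 3$. Every face has all three colours. Colour the corners of $S$ with the three colours, and identify each copy of $S$ in the tube with $S$ so as to preserve colours. These identifications agree on shared sides. They define a simplicial map $\varphi$ from the subdivided tube to $S$.

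Remove from the tube the preimage of the side opposite the corner of colour $c$. What remains is the disjoint union of the open stars, in the unsubdivided tube, of the vertices of colour $c$. No such star meets two different $\gamma_j$. Hence the image of any path crossing a band meets all three sides of $S$. The path therefore has $\mu\circ\varphi$-weight at least 1.

**Step 3: separation.** Let $I_j$ be the set of vertices on or inside $\gamma_j$, where the inside is the finite side containing the cap. Let $O_j$ be the set of vertices on or outside $\gamma_j$. Both sets are connected, and $O_j$ is infinite.

Put $m=(2/L)\,\mu\circ\varphi$ on the $L$ bands from $\gamma_j$ to $\gamma_{j+L}$, and $m=0$ elsewhere. A path from $I_{j+L}$ to $O_j$ crosses each of these bands, and each vertex lies in at most two bands. So the path has $m$-weight at least 1. Moreover,
$$\|m\|^2\le\frac4{L^2}\cdot12L\cdot196<\frac1{3600}.$$
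Lemma 2 gives
$$\operatorname{dist}(D(I_{j+L}),D(O_j))\ge4\operatorname{diam}D(I_{j+L}).\tag{1}$$

**Step 4: comparison.** Let $\delta=\operatorname{diam}D(I_{2L+1})$. We have $v\in I_L\cap O_{L+1}$. By (1) with $j=0$ and $j=L+1$, the disc $D_v$ is at distance at least $4\delta$ from both $D(O_0)$ and $D(I_{2L+1})$.

So the open disc of radius $a=r_v+4\delta$ about $z_v$ meets only discs of vertices strictly between $\gamma_0$ and $\gamma_{2L+1}$. The map $\tau$ preserves the neighbour cycles of these vertices and sends the vertices into $I_{2L+1}$. Lemma 3 applies with $b=2\delta$ and gives
$$r_{\tau v}\le \frac{2\delta\, r_v}{r_v+4\delta}\le \frac{r_v}2. \qquad ∎$$

### 3.4 Property 3

Suppose a point-stationary packing exists, and take $h$ from Lemma 1(a). Let $p$ be the reciprocal of the number of ordered faces of $T$. The finite rooted balls generate the Borel σ-field. So there are $R$ and a function $h_R$ of the rooted graph ball of radius $R$ such that
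$$\mathbb Q(\mathcal B)<p/2,\qquad\text{where }\mathcal B=\{|h(G,o)-h_R(G,o)|\ge1/3\}.$$

Let $\mathcal E$ be the event that $o$ is at graph distance more than $R$ from $\partial S_{n-1}$. It depends only on $\xi_1,\dots,\xi_{n-1}$. Choose $n\in J$ so large that $\mathbb Q(\mathcal E)>1/2$.

Fix an ordered face $f$ of $T$ between $\gamma_L$ and $\gamma_{L+1}$, and let $f'$ be its shift by $2L+1$. Replacing $\xi_n=f$ by $f'$ defines a measure-preserving bijection $\xi\mapsto\xi'$ between the disjoint events $\mathcal E\cap\{\xi_n=f\}$ and $\mathcal E\cap\{\xi_n=f'\}$.

This replacement leaves the chain $S_n\subset S_{n+1}\subset\cdots$ unchanged, so it leaves $G$ unchanged. It moves the root from $o$ to $\tau o$. On $\mathcal E$ the two roots have isomorphic $R$-balls, so their values of $h_R$ agree. By Proposition 4, their values of $h$ differ by at least $\log2>2/3$.

Hence, for almost every such $\xi$, at least one of $\xi,\xi'$ lies in $\mathcal B$. This gives $\mathbb Q(\mathcal B)\ge p\,\mathbb Q(\mathcal E)>p/2$, a contradiction.

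This proves property 3. Property 4 follows from it and Theorem B, whose proof below does not use this section. ∎

## 4. Existence of invariant packings

### 4.1 A deterministic estimate

Given a cover, put
$$w_v=\operatorname{diam}K_v,\qquad V(E)=\{v:K_v\cap E\neq\emptyset\},\qquad V_t=V(B(0,t)).$$
If $E$ is connected, so is $V(E)$. Indeed, a splitting of $V(E)$ into two non-adjacent parts would split $E$ into two disjoint relatively closed sets.

**Proposition 5.** Suppose a cover of $G$ satisfies, for some $C<\infty$,
$$\limsup_{t\to\infty}\ t^{-2}\sum_{x_v\in B(ty,ts)}w_v^2\le Cs^2\qquad\text{for all }y\in\mathbb R^2,\ s>0.\tag{2}$$
Then $\max_{v\in V_t}w_v=o(t)$, and $G$ is CP-parabolic. In any circle packing, $d(t)=\operatorname{diam}D(V_t)$ satisfies, for some $H$ and all large $t$,
$$t\,d(t)\le2\sum_{v\in V_{2t}}r_vw_v,\qquad d(2t)\le H\,d(t).\tag{3}$$

*Proof.* **Small cells.** Suppose $w_{v_n}\ge\varepsilon|x_{v_n}|$ for distinct vertices $v_n$. Then $t_n=|x_{v_n}|\to\infty$, and along a subsequence $x_{v_n}/t_n\to y$. Now (2) gives $\varepsilon^2\le Cs^2$ for every $s>0$, which is impossible. So $w_v=o(|x_v|)$. Since $|x_v|\le t+w_v$ on $V_t$, the first claim follows.

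**Annuli.** Fix $y\in\mathbb R^2$ and $\theta=2^{-k}$ with $k\ge1$. Define
$$\psi(x)=\frac1{k\log2}\,\log\frac{\min\{t,\max(|x-ty|,\theta t)\}}{\theta t},$$
and let $m(v)$ be the oscillation of $\psi$ on $K_v$. Adjacent cells intersect. Therefore every path from $A=V(B(ty,\theta t))$ to $A'=V(\{x:|x-ty|\ge t\})$ has weight at least 1.

For large $t$, every $v$ with $m(v)>0$ satisfies $w_v\le\theta t/2$. For such $v$, the number $s_v=\max(|x_v-ty|,\theta t)$ is at most $2t$, and
$$m(v)\le\frac{2w_v}{s_v\,k\log2}.$$
Group these vertices according to $2^{-j}t\le s_v\le2^{1-j}t$ for $0\le j\le k$, and apply (2) to each group. This gives
$$\limsup_{t\to\infty}\|m\|^2\le\frac{16C(k+1)}{(k\log2)^2}.$$
The bound tends to 0 as $k\to\infty$. Taking $y=0$, (F3) shows that $G$ is CP-parabolic.

Now fix $k$ so that the bound is less than $1/3600$. Fix $v_0$ with $0\in K_{v_0}$. If $|y|\ge1$ then $v_0\in A'$. So Lemma 2 gives, for each such $y$ and all large $t$:

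$(\ast)$ On $D(V(B(ty,\theta t)))$, the distance to $z_{v_0}$ varies by a factor of at most 2.

**First inequality.** Let
$$Z_s=\Big\{v:\min_{x\in K_v}|x|\le s\le\max_{x\in K_v}|x|\Big\}.$$
Every infinite connected set of vertices that meets $V_s$ also meets $Z_s$, because adjacent cells intersect. By (E1), for $s\ge t$, every line meeting $D(V_t)$ therefore meets $D(Z_s)$.

Apply this to the lines perpendicular to a diameter of the connected set $D(V_t)$. We get $d(t)\le\sum_{v\in Z_s}2r_v$. Each $v$ belongs to $Z_s$ for a set of $s$ of measure at most $w_v$. Integrating over $s\in[t,2t]$ gives the first inequality in (3).

**Second inequality.** Cover the annulus $\{1\le|y|\le3\}$ by finitely many discs $B(y_i,\theta)$, $1\le i\le N$, centred in it. Their intersection graph is connected. Hence so is the intersection graph of the sets $E_i=D(V(B(ty_i,\theta t)))$.

One $E_i$ meets $D(V_t)$, which contains $z_{v_0}$. By $(\ast)$, for large $t$ all the $E_i$ lie in $B^*=B(z_{v_0},2^Nd(t))$. Since the cells are small, also $D(Z_{2t})\subset\bigcup_iE_i\subset B^*$.

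Suppose a point of $D(V_{2t})$ lies outside $B^*$, and take a ray from it avoiding $B^*$. By (E1), the discs meeting this ray form an infinite connected set that meets $V_{2t}$ and avoids $Z_{2t}$. This is impossible. Thus $d(2t)\le2^{N+1}d(t)$. ∎

### 4.2 Choosing the scale

Let $(G,o)$ be a unimodular CP-parabolic triangulation. Let it carry, as unimodular marks, a metric $\rho$ on $V$ with finite balls and weights $W_v\ge0$ with $\mathbb EW_o^2<\infty$. In any circle packing put
$$N_t(u)=\{v:\rho(u,v)\le t\},\qquad\Delta_t(u)=\operatorname{diam}D(N_t(u)).$$

**Proposition 6.** Suppose that almost surely, for all large $t$,
$$|N_t(o)|\asymp t^2,\qquad\Delta_{2t}(o)\lesssim\Delta_t(o),\qquad\sum_{u\in N_t(o)}r_uW_u\gtrsim t\,\Delta_t(o),\tag{4}$$
where the implied constants may be random. Then $(G,o)$ has an invariant circle packing.

*Proof.* Define
$$Y_t(u)=r_u\Big(\sum_{v\in N_t(u)}\Delta_{2t}(v)^{-2}\Big)^{1/2}.$$
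This is unchanged by similarities, so it is a function of the marked graph rooted at $u$. The MTP and a comparison of areas give
$$\mathbb EY_t(o)^2=\mathbb E\sum_{u\in N_t(o)}\frac{r_u^2}{\Delta_{2t}(o)^2}\le1.$$

For $v\in N_t(u)$ we have $N_t(u)\subset N_{2t}(v)\subset N_{3t}(u)$. Hence
$$\frac{|N_t(u)|^{1/2}}{\Delta_{3t}(u)}\le\frac{Y_t(u)}{r_u}\le\frac{|N_t(u)|^{1/2}}{\Delta_t(u)}.\tag{5}$$
If $t\ge2\rho(o,u)$, then $N_{t/2}(o)\subset N_t(u)\subset N_{3t}(u)\subset N_{4t}(o)$. By (4), both bounds in (5) are then comparable to $t/\Delta_t(o)$ for large $t$, with constants independent of $u$. So there is a random $H<\infty$ such that
$$Y_t(u)/r_u\le H\,Y_t(v)/r_v\qquad\text{for all }u,v\text{ and all }t\ge t_0(u,v).\tag{6}$$

Choose $t_i\to\infty$ such that $Y_{t_i}(o)$ converges weakly in $L^2$ to a function $Y(o)\ge0$ of the rooted marked graph. Then $\mathbb EY(o)^2\le1$.

By Mazur's lemma, and after passing to a subsequence, finite convex combinations of ever later $Y_{t_i}(o)$ converge to $Y(o)$ almost surely. By the MTP, they converge almost surely at every vertex. Thus (6) holds for $Y$, for all $u,v$. Consequently, either $Y\equiv0$ on $V$, or $\inf_uY(u)/r_u>0$.

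The event $\mathcal Z=\{Y\equiv0\}$ is invariant under rerooting. Let each $u$ spread mass $\mathbf 1_{\mathcal Z}W_uY_t(u)$ uniformly over $N_t(u)$. The MTP and (5) give
$$\mathbb E[\mathbf 1_{\mathcal Z}W_oY_t(o)]
=\mathbb E\Big[\mathbf 1_{\mathcal Z}\sum_{u\in N_t(o)}\frac{W_uY_t(u)}{|N_t(u)|}\Big]
\ge\mathbb E\Big[\mathbf 1_{\mathcal Z}\,\frac{\sum_{u\in N_t(o)}r_uW_u}{|N_{2t}(o)|^{1/2}\,\Delta_{4t}(o)}\Big].$$
Since $W_o\in L^2$, the left side tends to $\mathbb E[\mathbf 1_{\mathcal Z}W_oY(o)]=0$ along $t_i$. By (4), the last fraction has an almost surely positive lower limit. Fatou's lemma gives $\mathbb P(\mathcal Z)=0$.

Finally, put
$$\hat r_v=r_v\inf_u\frac{Y(u)}{r_u}.$$
These are the radii of a circle packing. They depend neither on the root nor on the packing first chosen, so $(G,o,\hat r)$ is unimodular. Since $\hat r_o\le Y(o)\in L^2$, Lemma 1(b) applies. ∎

### 4.3 Proof of Theorem B

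**Sufficiency.** Take an invariant cover with $\mathbb Ew_o^2<\infty$. Apply (F6) to $\sum_v w_v^2\delta_{x_v}$ and to $\sum_v\delta_{x_v}$. The conclusions are translation-invariant events, so they also hold under the Palm law. They give (2) and $|\{v:|x_v|\le t\}|\asymp t^2$.

Put $\rho(u,v)=|x_u-x_v|$ and $W=w$. By Proposition 5, $G$ is CP-parabolic and $V_{t/2}\subset N_t(o)\subset V_t$ for large $t$. Then (3) gives $\Delta_t(o)\asymp d(t)$ and the rest of (4). Proposition 6 applies.

**Necessity.** Given an invariant packing, let $K_v$ be the union of $D_v$ and those closed face triangles at $v$ in which $v$ has a largest radius. Put $x_v=z_v$.

These sets cover the plane, and adjacent vertices have intersecting sets. A point of $D_u$ lies only in $K_u$ and in sets of neighbours of $u$. A point of an interstice lies only in sets of vertices of that face. So this is an invariant cover.

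By (E2), $\operatorname{diam}K_o\le4r_o$. If the centres have intensity $\alpha>0$, the discs occupy the fraction $\alpha\pi\,\mathbb Er_o^2\le1$ of the plane. Hence $\mathbb E\operatorname{diam}(K_o)^2<\infty$.

**Drawings.** Given an invariant drawing, let $K_v$ be the union of the closed faces at $v$. This is an invariant cover. The diameter of a face is at most the sum of the diameters of its edges. By the MTP,
$$\mathbb E\operatorname{diam}(K_o)^2\le12\,\mathbb E\sum_{f\ni o}\sum_{e\subset f}\operatorname{diam}(e)^2=36\,\mathbb E\sum_{e\ni o}\operatorname{diam}(e)^2.$$
So finite energy suffices.

Conversely, the straight-line drawing of an invariant packing has energy
$$\mathbb E\sum_{v\sim o}(r_o+r_v)^2\le4\,\mathbb E[\deg(o)\,r_o^2].$$
This is finite when the degrees are uniformly bounded. ∎

### 4.4 Proof of Theorem C

Fix a realization and a quasi-isometry $\psi:\mathbb R^2\to V$. For a closed unit lattice square $Q$, let $\psi(Q)$ be the image of its centre. Choose an integer $M$ such that every vertex is within $M-1$ of some $\psi(Q)$, and touching squares have images within $M$ of each other. Put
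$$K_v=\bigcup\{Q:\operatorname{dist}_G(\psi(Q),v)\le M\},$$
with arbitrary base points.

Adjacent vertices share a square. The set $\{v:x\in K_v\}$ is a union of pairwise intersecting graph balls, so it is connected. Thus we have a cover. Its sets have bounded diameter. Since degrees are bounded, each square meets boundedly many of them. Hence (2) holds.

Let $\rho$ be the graph metric and $W\equiv1$. The quasi-isometry and the degree bound give $|N_t(o)|\asymp t^2$. They also give $V_{t/\Lambda}\subset N_t(o)\subset V_{\Lambda t}$ for some $\Lambda$ and all large $t$. Since $w$ is bounded, Proposition 5 yields CP-parabolicity and (4).

These conclusions do not mention the cover, so no measurable choice of $\psi$ is needed. Proposition 6 finishes the proof. ∎

## 5. Proof of Corollary D

We recall an argument of [AHNR]. In a circle packing, let each vertex send its angle in each incident face to each of that face's three vertices. The root sends $6\pi$ and receives $\pi\deg(o)$, so $\mathbb E\deg(o)=6$.

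If all degrees are at most 6, or all are at least 6, then all therefore equal 6. The surface $|G|$ is then flat, complete and simply connected. So $G$ is the triangular lattice, which has an invariant packing.

Suppose instead that property 2 holds with bounded $\omega$. By Arzelà–Ascoli, all of $|G|$ has a bi-Lipschitz embedding in $\mathbb R^2$. The image is open by invariance of domain and closed by completeness, so it is the whole plane. Thus $G$ is quasi-isometric to $\mathbb R^2$, and Theorem C applies. ∎
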